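\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Third-moment matching improves the rate\\ of the high-dimensional bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the maximum of a high-dimensional sum, the known first-order error bounds for normal and bootstrap approximations have the same power of the sample size $n$. We show that for richer classes of statistics, the bootstrap with third-moment matching is better by a power of $n$. For an arbitrary bounded function of the $k$ largest coordinates, its error is $\sqrt{k/n}+k^{3/2}/n$ up to logarithmic factors, whereas that of normal approximation is $k/\sqrt n$. Hence the bootstrap remains valid up to $k\approx n^{2/3}$, while normal approximation breaks down at $k\approx n^{1/2}$. This result assumes that the data have a small Gaussian component. For a class of Lipschitz statistics containing all order statistics, we obtain the rates $n^{-1/3}$ and $n^{-1/4}$, respectively, with no condition on the covariance matrix or on the smoothness of the data. All these exponents are shown to be sharp. The results cover the empirical bootstrap and two-point wild bootstraps, and the dimension enters only through its logarithm.
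\end{abstract}

\section{Introduction}

Consider independent random vectors $X_1,\dots,X_n$ in $\R^d$ with mean zero, where $d$ may be far larger than $n$, and write
\[
S_n:=\frac1{\sqrt n}\sum_{i=1}^nX_i.
\]
There are two standard ways to approximate the law of a statistic of $S_n$. Normal approximation replaces $S_n$ by $Z\sim N(0,\Cov[S_n])$. The bootstrap replaces it by
\begin{equation}\label{eq:boot}
S_n^*:=\frac1{\sqrt n}\sum_{i=1}^nw_i(X_i-\bar X),\qquad \bar X:=\frac1n\sum_{i=1}^nX_i,
\end{equation}
with random weights $w_i$ and the data held fixed. The empirical bootstrap and the wild bootstraps with $\E[w_1^3]=1$ reproduce the third moments of $S_n$ as well as the second. This paper determines how much is gained by doing so.

The question has been studied mainly for the maximum $\max_jS_{n,j}$, for which Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} justified both approximations. Simulations favor third-moment matching, and Deng and Zhang \cite{DZ20} proved a bound for it with a smaller power of $\log d$. The same bound was then obtained for normal approximation \cite{Ko21}, and both were improved to the rate $n^{-1/4}$ in \cite{CCKK22}. Normal approximation is now known to attain $n^{-1/2}$ up to logarithmic factors, first for invertible covariance matrices \cite{FK21,CCK23} and recently for arbitrary ones \cite{LM26,CCKK26}. The powers of $n$ in these bounds give no reason to prefer the bootstrap.

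Koike \cite{Ko24} found a reason at second order. He expanded the coverage probability for the maximum and showed that third-moment matching reduces the coverage error to nearly $1/n$ when $d\geq n$ and the covariance matrix has equal diagonal entries and bounded eigenvalues. His theory requires an invertible covariance matrix, and Stein kernels for both the data and the weights, so it excludes the empirical bootstrap and Mammen's two-point weights \cite{Ma93}. Song and Feng \cite{SF26} extended it to the $k$-th largest coordinate with $k$ fixed. For growing $k$, Ding et al.\ \cite{DLSSZ} proved the bound $k^2(\log^5(dn)/n)^{1/4}$ for normal approximation and the Gaussian wild bootstrap, which is informative when $k\ll n^{1/8}$.

We show that the advantage of third-moment matching appears already at first order when the statistic involves many coordinates, as is common in multiple testing. We treat two classes of statistics. The first consists of all bounded functions of the labels and values of the $k$ largest coordinates; here the data are assumed to have a Gaussian component, whose variance may tend to zero. The second consists of Lipschitz statistics that can be smoothed in the same way as the maximum; here only a tail condition is imposed. Up to logarithmic factors, the error bounds are as follows.
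\begin{center}
\begin{tabular}{lcc}
\hline
& Normal approximation & Third-moment matching\\
\hline
Functions of the top $k$: error & $k/\sqrt n$ & $\sqrt{k/n}+k^{3/2}/n$\\
Functions of the top $k$: valid range & $k\ll n^{1/2}$ & $k\ll n^{2/3}$\\
Smoothable statistics: error & $n^{-1/4}$ & $n^{-1/3}$\\
\hline
\end{tabular}
\end{center}
Every exponent in the table is sharp over the corresponding class. In particular, for $n^{1/2}\ll k\ll n^{2/3}$ the bootstrap is consistent, whereas normal approximation can fail even when the covariance matrix is known. For $k\leq\sqrt n$ the bootstrap is minimax optimal up to logarithmic factors. No choice of wild bootstrap weights passes the barrier $n^{2/3}$.

That the bootstrap can tolerate a larger dimension than normal approximation is an old theme; see Mammen \cite{Ma93} for linear models and Zhilova \cite{Zh20} for Euclidean balls. The bounds in those works depend polynomially on $d$. To our knowledge, a separation by a power of $n$ with matching lower bounds has not been established for general statistics with $d\gg n$.

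The difficulty can be described in terms of a test function whose $r$-th derivatives have $\ell_1$-norm at most $\beta^r$. The usual analysis of a third-moment matching bootstrap produces the term $\beta^2/\sqrt n$ from estimating the covariance matrix and the term $\beta^4/n$ from the fourth moments. Both become large at $\beta\approx n^{1/4}$, exactly where normal approximation fails. We remove one factor $\beta$ from each of them by a single integration by parts inequality, Lemma~\ref{lem:gain}. It holds for arbitrary independent summands, which is why discrete data and discrete weights cause no problem.

Section~\ref{sec:main} states the results. The bound for smooth test functions is proved in Section~\ref{sec:pf1}, its consequences in Section~\ref{sec:pf2}, and the lower bounds in Section~\ref{sec:pf3}. Standard inequalities are collected in the appendix.

\paragraph{Notation}
For an array $V$, we write $\|V\|_1$, $|V|$ and $\|V\|_\infty$ for the $\ell_1$-, Euclidean and maximum norms of its entries. The symbols $\langle\cdot,\cdot\rangle$ and $\otimes$ denote the entrywise inner product and the tensor product, $\nabla^rF$ is the array of $r$-th partial derivatives of $F$, and $\Delta F$ is its Laplacian. For a real random variable $\xi$, we put $\|\xi\|_{L^q}=(\E|\xi|^q)^{1/q}$ and $\|\xi\|_{\psi_1}=\inf\{t>0:\E e^{|\xi|/t}\leq2\}$. Conditional probability and expectation given the data are $P^*$ and $\E^*$. We assume $n\geq3$ and set $L:=\log(dn)$.

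\section{Main results}\label{sec:main}

The weights in \eqref{eq:boot} are independent of the data and of one of the following types.
\begin{itemize}
\item[(W)] \emph{Wild bootstrap.} The $w_i$ are i.i.d.\ with $\E[w_1]=0$, $\E[w_1^2]=1$ and $\|w_1\|_{\psi_1}\leq b_w$. We put $\gamma:=\E[w_1^3]$.
\item[(E)] \emph{Empirical bootstrap.} The vector $(w_i+1)_{i\leq n}$ is multinomial with $n$ trials and equal probabilities. We put $\gamma:=1$ and $b_w:=1$.
\end{itemize}
The bootstrap is called \emph{third-moment matching} if $\gamma=1$. Unless stated otherwise, $C$ denotes a positive constant depending only on $b_w$. Our tail condition is
\begin{equation}\label{ass:tail}
\max_{i\leq n}\max_{j\leq d}\|X_{ij}\|_{\psi_1}\leq b.
\end{equation}

\subsection{Smooth test functions}\label{sec:smooth}

For $\beta>0$, let $\mathcal S(\beta)$ be the set of $C^7$ functions $F:\R^d\to\R$ such that
\[
\sup_x\|\nabla^rF(x)\|_1\leq\beta^r,\qquad r=1,\dots,7.
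\]
All our upper bounds derive from the following theorem.

\begin{theorem}[Error bounds for smooth test functions]\label{thm:smooth}
Assume \eqref{ass:tail}. Let $F\in\mathcal S(\beta)$ and suppose that $\lambda:=\beta bL\leq n^{1/3}$. Then
\begin{align}
|\E F(Z)-\E F(S_n)|&\leq C\sqrt L\,\frac{\lambda^2}{\sqrt n},\label{eq:normal}\\
\|\E^*F(S_n^*)-\E F(S_n)\|_{L^2}&\leq C\sqrt L\left(\frac{\lambda}{\sqrt n}+|1-\gamma|\frac{\lambda^2}{\sqrt n}+\frac{\lambda^3}{n}\right).\label{eq:main}
\end{align}
\end{theorem}

Bounds of the order \eqref{eq:normal} underlie the $n^{-1/4}$ rates in \cite{FK21,CCKK22}, and we include it as a benchmark. The new estimate is \eqref{eq:main}.

\begin{rmk}[Proof strategy]
We do not compare the sample covariance matrix with the true one. Instead we bound the mean and the variance of $\E^*F(S_n^*)$ separately. The mean is handled by Lindeberg interpolation between $X_i$ and $w_iX_i$, and the variance by the Efron--Stein inequality. Accordingly, the test function is fixed before the data are seen. Our bounds are uniform in $F$, but the supremum over $F$ stands outside the $L^2$-norm. This suffices for coverage probabilities.
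\end{rmk}

\subsection{Statistics of the $k$ largest coordinates}\label{sec:top}

Let $\varrho(t)=t$ or $\varrho(t)=|t|$. Rank the coordinates of $x\in\R^d$ in decreasing order of $\varrho(x_j)$, breaking ties by the index. Denote by $\mathrm{top}_k(x)$ the list of pairs $(j,x_j)$ for the first $\min\{k,d\}$ of them.

\begin{definition}[Extremal statistic]
A function $F:\R^d\to\R$ is \emph{$k$-extremal} if $F(x)=\Psi(\mathrm{top}_k(x+\mu))$ for some $\mu\in\R^d$ and some measurable $\Psi$.
\end{definition}

No continuity, monotonicity or symmetry of $\Psi$ is required.

\begin{example}[Multiple testing]
The $k$-th largest coordinate and the sum of the $k$ largest squares are $k$-extremal. Suppose that $p$-values are obtained from $\varrho(S_{n,j}+\mu_j)$ by a common decreasing transformation. Then the Simes and higher criticism statistics restricted to the $k$ smallest $p$-values are $k$-extremal. So is the false discovery proportion, under the given mean vector $\mu$, of any step-up or step-down procedure restricted to the first $k$ ranks.
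\end{example}

In this subsection we assume the following.
\begin{itemize}
\item[(G)] $X_i=Y_i+\sigma W_i$ with $0<\sigma\leq b$. The $Y_i$ are independent, centered and satisfy \eqref{ass:tail}. The $W_i$ are i.i.d.\ $N(0,I_d)$ and independent of the $Y_i$.
\end{itemize}
The $Y_i$ may be discrete and their coordinates may be arbitrarily dependent. The bootstrap is applied to the $X_i$ as they are, without knowledge of $\sigma$. Condition (G) can also be enforced by adding noise to the data, which moves each coordinate of $S_n$ by at most $O(\sigma\sqrt L)$ with high probability. Set
\[
\bar k:=(b/\sigma)^2(k+L)L^4,\qquad e_n:=\sqrt L\left(\sqrt{\frac{\bar k}{n}}+\frac{\bar k^{3/2}}{n}\right).
\]

\begin{theorem}[Error bounds for extremal statistics]\label{thm:top}
Assume \textup{(G)}, and let $F$ be $k$-extremal with $|F|\leq1$. Then
\[
|\E F(Z)-\E F(S_n)|\leq C\sqrt L\,\frac{\bar k}{\sqrt n}.
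\]
If $\gamma=1$, then
\[
\|\E^*F(S_n^*)-\E F(S_n)\|_{L^2}\leq Ce_n.
\]
\end{theorem}

For a statistic $T:\R^d\to\R$, let $\hat c_p:=\inf\{t:P^*(T(S_n^*)\leq t)\geq p\}$.

\begin{corollary}[Coverage probability]\label{cor:top}
Assume \textup{(G)} and $\gamma=1$. For every $k$-extremal $T$ and $\alpha\in(0,1)$,
\[
P(T(S_n)>\hat c_{1-\alpha})\leq\alpha+Ce_n^{2/3},\qquad P(T(S_n)\geq\hat c_{1-\alpha})\geq\alpha-Ce_n^{2/3}.
\]
\end{corollary}

Thus, if $b/\sigma$ and $\log d$ are $n^{o(1)}$, the ordinary bootstrap critical value is asymptotically valid for every statistic of the $n^{2/3-\epsilon}$ largest coordinates, for any fixed $\epsilon>0$. We have not tried to optimize the powers of $L$ and $b/\sigma$, or the power of $e_n$ in the corollary.

\subsection{Lipschitz statistics under arbitrary covariance}\label{sec:lip}

We now drop (G) and place the regularity on the statistic.

\begin{definition}[Smoothable statistic]
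Let $A\geq1$. A measurable function $T:\R^d\to\R$ is \emph{$A$-smoothable} if for every $\eta>0$ there is a $C^7$ function $T_\eta$ with
\[
\sup_x|T(x)-T_\eta(x)|\leq A\eta,\qquad \sup_x\|\nabla^rT_\eta(x)\|_1\leq A\eta^{1-r}\quad(r=1,\dots,7).
\]
\end{definition}

\begin{proposition}[Examples of smoothable statistics]\label{prop:ex}
The following hold with a universal constant $C$.
\begin{itemize}
\item[(a)] For every $k\leq d$, the $k$-th largest coordinate $x_{(k)}$ is $C\log(2d)$-smoothable.
\item[(b)] Let $T_1,\dots,T_m$ be $A$-smoothable. Their maximum and minimum are $CA\log(2m)$-smoothable, and $c_0+\sum_{l=1}^mc_lT_l$ is $A$-smoothable whenever $\sum_{l=1}^m|c_l|\leq1$.
\item[(c)] If $T$ is $A$-smoothable and $\psi:\R\to\R$ is $1$-Lipschitz, then $\psi\circ T$ is $CA$-smoothable.
\end{itemize}
\end{proposition}

The class therefore contains the median and the trimmed means of the coordinates, averages of Lipschitz functions of the coordinates, and min--max statistics. It also contains $\max_k(x_{(k)}-c_k)$ for any constants $c_k$. Quantiles of statistics of this form are used to construct simultaneous bounds on false discoveries \cite{BNR20}.

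\begin{theorem}[Error bounds for smoothable statistics]\label{thm:lip}
Assume \eqref{ass:tail} and let $T$ be $A$-smoothable. Then
\[
|\E T(Z)-\E T(S_n)|\leq CAbL^{3/2}n^{-1/4}.
\]
Suppose that $\gamma=1$. Then
\[
\|\E^*T(S_n^*)-\E T(S_n)\|_{L^2}\leq CAbL^{3/2}n^{-1/3}.
\]
Moreover, let $0<\lambda\leq n^{1/3}$, $h:=3AbL/\lambda$ and $e:=\sqrt L(\lambda/\sqrt n+\lambda^3/n)$. For every $\alpha\in(0,1)$,
\begin{equation}\label{eq:cover}
P(T(S_n)>\hat c_{1-\alpha}+h)\leq\alpha+Ce^{2/3},\qquad P(T(S_n)\geq\hat c_{1-\alpha}-h)\geq\alpha-Ce^{2/3}.
\end{equation}
\end{theorem}

By Proposition~\ref{prop:ex}(c), the first two bounds also hold for every $1$-Lipschitz function of $T$. By \eqref{eq:cover}, the bootstrap critical value needs an adjustment of only about $n^{-1/3}$. For order statistics this holds uniformly in the rank.

\subsection{Sharpness}\label{sec:sharp}

When $d\leq k$, every measurable function on $\R^d$ is $k$-extremal. The lower bounds already hold in this case.

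\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $\epsilon>0$, and fix either \textup{(E)} or a weight distribution in \textup{(W)}. There are constants $c,n_0>0$, depending only on these choices, such that the following hold for $n\geq n_0$ and $8\leq k\leq n$. In \textup{(a)--(c)}, the data are i.i.d.\ and satisfy \textup{(G)} with $b=2$, $\sigma=1$ and $d\leq k$, and $F$ is an indicator function.
\begin{itemize}
\item[(a)] For some law of the data and some $F$,
\[
|\E F(Z)-\E F(S_n)|\geq c\min\{1,k/\sqrt n\}^{1+\epsilon}.
\]
If $\gamma\neq1$, the same statement holds with $\E[\E^*F(S_n^*)]$ in place of $\E F(Z)$.
\item[(b)] If $\gamma=1$, then for some law of the data and some $F$,
\[
|\E[\E^*F(S_n^*)]-\E F(S_n)|\geq c\min\{1,k^{3/2}/n\}^{1+\epsilon}.
\]
\item[(c)] There are two laws of the data and an $F$ such that every estimator $\hat\theta$ satisfies $\|\hat\theta-\E F(S_n)\|_{L^2}\geq c\sqrt{k/n}$ under at least one of them.
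\item[(d)] With a universal constant $A$, there are $d\leq n$, i.i.d.\ centered data with $\|X_i\|_\infty\leq1$ and an $A$-smoothable $T$ such that $|\E T(Z)-\E T(S_n)|\geq cn^{-1/4}$. There are likewise examples in which $|\E[\E^*T(S_n^*)]-\E T(S_n)|$ is at least $cn^{-1/4}$ if $\gamma\ne1$, and at least $cn^{-1/3}$ if $\gamma=1$.
\end{itemize}
\end{theorem}

\begin{rmk}[The role of kurtosis]
To reproduce the fourth moments, the weights would need $\E[w_1^4]=1$, but $\gamma=1$ forces $\E[w_1^4]\geq2$. In the example used for (b), the leading bias is proportional to $\E[w_1^4]-1$. This equals $1$ for Mammen's weights and tends to $3$ for the empirical bootstrap, which agrees with the ordering of these two methods in the simulations of \cite{Ko24}.
\end{rmk}

\begin{rmk}[Scope of the lower bounds]
Theorem~\ref{thm:lower} concerns the worst case over each class. A particular statistic can behave better, as the maximum does \cite{LM26,CCKK26}. Parts (b) and (d) concern the bootstraps \eqref{eq:boot}; they do not exclude better estimators of another kind.
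\end{rmk}

\section{Proofs for Section \ref{sec:smooth}}\label{sec:pf1}

We write $x\lesssim y$ for $x\leq Cy$.

\subsection{An integration by parts inequality}

\begin{lemma}\label{lem:gain}
Let $\xi_1,\dots,\xi_m$ be independent centered random vectors in $\R^d$ with $\E\|\xi_i\|_\infty^{10}\leq\delta^{10}$. Put $H=\sum_i\xi_i$ and $H^{(i)}=H-\xi_i$. Let $F\in\mathcal S(\beta)$ and $\eps:=\beta\delta$. For every $a\in\R^m$ and $2\leq r\leq6$,
\[
\left|\sum_{i=1}^ma_i\big\langle\E\nabla^rF(H^{(i)}),\E[\xi_i^{\otimes r}]\big\rangle\right|\lesssim\sqrt L\,|a|(\eps^{r-1}+\eps^5)+\|a\|_1\eps^7.
\]
\end{lemma}

The direct bound for the left side is $\|a\|_1\eps^r$. The lemma trades one factor $\eps$ for the replacement of $\|a\|_1$ by $|a|$. The underlying idea is to rewrite a Taylor term as a lower-order derivative paired with a centered sum. It is familiar from Stein's method and from the randomized Lindeberg method \cite{DZ20,FK21,CCKK22}. A single use leaves a remainder that is too large when $\beta$ is close to $n^{1/3}$, so we apply it again to all the terms that it generates.

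\begin{proof}
Fix $a$. Call $(M_i)_{i\leq m}$ an \emph{admissible family of order $r$} if
\[
M_i=\E[\xi_i^{\otimes s_1}]\otimes\dots\otimes\E[\xi_i^{\otimes s_l}]\qquad\text{for all }i,
\]
where $s_1,\dots,s_l\geq2$ and $s_1+\dots+s_l=r$. Let $D_r$ be the maximum of $|\sum_ia_i\langle\E\nabla^rF(H^{(i)}),M_i\rangle|$ over these families. It suffices to prove
\begin{equation}\label{eq:rec}
D_r\lesssim\sqrt L\,|a|\eps^{r-1}+\sum_{r<r'\leq6}D_{r'}+\|a\|_1\eps^7,\qquad 2\leq r\leq6,
\end{equation}
because the lemma then follows by downward induction on $r$.

Take an admissible family of order $r$ and write $M_i=\E[\xi_i^{\otimes s}]\otimes M_i'$ with $s=s_1$, where $M_i'=1$ if $s=r$. Define
\[
U_i:=\big(\xi_i^{\otimes(s-1)}-\E[\xi_i^{\otimes(s-1)}]\big)\otimes M_i'.
\]
These arrays are independent and centered, and $\E\|U_i\|_\infty^2\leq4\delta^{2(r-1)}$. The array $\nabla^{r-1}F(H)$ does not depend on $i$, so \eqref{eq:nem} gives
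\begin{equation}\label{eq:centered}
\left|\sum_ia_i\E\langle\nabla^{r-1}F(H),U_i\rangle\right|\leq\beta^{r-1}\E\Big\|\sum_ia_iU_i\Big\|_\infty\lesssim\sqrt L\,|a|\eps^{r-1}.
\end{equation}
On the other hand, Taylor's theorem at $H^{(i)}$ and independence yield
\[
\E\langle\nabla^{r-1}F(H),U_i\rangle=\sum_{p=0}^{7-r}\frac1{p!}\big\langle\E\nabla^{r-1+p}F(H^{(i)}),\E[U_i\otimes\xi_i^{\otimes p}]\big\rangle+O(\eps^7).
\]
Derivative arrays are symmetric, so $\E[U_i\otimes\xi_i^{\otimes p}]$ may be replaced by
\[
\E[\xi_i^{\otimes(s-1+p)}]\otimes M_i'-\E[\xi_i^{\otimes(s-1)}]\otimes\E[\xi_i^{\otimes p}]\otimes M_i'.
\]
This is zero for $p=0$, and it equals $M_i$ for $p=1$ because $\E[\xi_i]=0$. For $p\geq2$, the first term is admissible of order $r-1+p>r$. The second term is admissible of the same order if $s\geq3$, and it vanishes if $s=2$. Multiplying by $a_i$, summing over $i$ and using \eqref{eq:centered}, we obtain \eqref{eq:rec}.
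\end{proof}

\begin{lemma}\label{lem:compare}
Let $(\xi_i)_{i\leq n}$ and $(\xi_i')_{i\leq n}$ both satisfy the assumptions of Lemma~\ref{lem:gain}, with $\eps\lesssim1$. Suppose that $\E[\xi_i'^{\otimes2}]=\E[\xi_i^{\otimes2}]$ and $\E[\xi_i'^{\otimes3}]=\gamma'\E[\xi_i^{\otimes3}]$ for all $i$, where $|\gamma'|\lesssim1$. Then
\[
\Big|\E F\Big(\sum_i\xi_i\Big)-\E F\Big(\sum_i\xi_i'\Big)\Big|\lesssim\sqrt{nL}\,\big(|1-\gamma'|\eps^2+\eps^3\big)+n\eps^7.
\]
\end{lemma}

\begin{proof}
We may take the two families to be independent. Let $I=(I_i)_{i\leq n}$ be further independent Bernoulli variables with mean $t\in(0,1)$. Put $\zeta_i=I_i\xi_i+(1-I_i)\xi_i'$, $H=\sum_i\zeta_i$ and $H^{(i)}=H-\zeta_i$. The function $g(t)=\E F(H)$ is a polynomial, and Taylor's theorem gives
\[
g'(t)=\sum_i\E[F(H^{(i)}+\xi_i)-F(H^{(i)}+\xi_i')]=\frac{1-\gamma'}{6}A_3+\sum_{r=4}^6\frac{A_r-A_r'}{r!}+O(n\eps^7).
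\]
Here $A_r=\sum_i\langle\E\nabla^rF(H^{(i)}),\E[\xi_i^{\otimes r}]\rangle$, and $A_r'$ is defined with $\xi_i'$ in place of $\xi_i$. Since $H^{(i)}$ is independent of $I_i$,
\[
A_r=\E\sum_i\frac{I_i}{t}\big\langle\E[\nabla^rF(H^{(i)})\mid I],\E[\zeta_i^{\otimes r}\mid I]\big\rangle.
\]
Apply Lemma~\ref{lem:gain} conditionally on $I$, with $a=I/t$. As $\E|a|\leq\sqrt{n/t}$ and $\E\|a\|_1=n$, we get $|A_r|\lesssim\sqrt{nL/t}\,\eps^{r-1}+n\eps^7$. The same bound holds for $A_r'$ with $1-t$ in place of $t$. Integration over $t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

Put $M=\max_{i,j}|X_{ij}|$. By \eqref{ass:tail}, $\|M\|_{L^{14}}\lesssim bL$. The assumption $\lambda\leq n^{1/3}$ implies
\begin{equation}\label{eq:rem}
n(\lambda/\sqrt n)^7\leq\min\{\lambda,\lambda^2\}/\sqrt n.
\end{equation}
Apply Lemma~\ref{lem:compare} to $\xi_i=X_i/\sqrt n$ and $\xi_i'\sim N(0,\Cov[\xi_i])$, with $\gamma'=0$ and $\eps=C\lambda/\sqrt n$. Together with \eqref{eq:rem}, this proves \eqref{eq:normal}.

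We prove \eqref{eq:main} in four steps. In the first three, the weights are of type (W) and $H=n^{-1/2}\sum_iw_iX_i$.

\smallskip\noindent\textbf{Step 1: the mean.}
Lemma~\ref{lem:compare} with $\xi_i'=w_iX_i/\sqrt n$ and $\gamma'=\gamma$ shows that $|\E F(H)-\E F(S_n)|$ is bounded by the right side of \eqref{eq:main}.

\smallskip\noindent\textbf{Step 2: the variance.}
Now put $\xi_i=w_iX_i/\sqrt n$, $H^{(i)}=H-\xi_i$ and $v_i=\E^*[F(H)-F(H^{(i)})]$. Since $\E^*F(H^{(i)})$ does not depend on $X_i$, the Efron--Stein inequality gives $\Var[\E^*F(H)]\leq\E|v|^2$.

Given the data, the $\xi_i$ satisfy the assumptions of Lemma~\ref{lem:gain} with $\eps$ equal to $\hat\eps:=C\beta M/\sqrt n$. By Taylor's theorem,
\begin{equation}\label{eq:loo}
v_i=\sum_{r=2}^6\frac1{r!}\big\langle\E^*\nabla^rF(H^{(i)}),\E^*[\xi_i^{\otimes r}]\big\rangle+O(\hat\eps^7).
\end{equation}
The vector $v$ is a function of the data. If $v\neq0$, we may therefore apply the lemma conditionally with $a=v/|v|$. As $\|a\|_1\leq\sqrt n$, we obtain
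\[
|v|=\sum_ia_iv_i\lesssim R_n:=\sqrt L(\hat\eps+\hat\eps^5)+\sqrt n\,\hat\eps^7.
\]
The bound on $M$ and \eqref{eq:rem} give $\|R_n\|_{L^2}\lesssim\lambda\sqrt{L/n}$. Hence $\Var[\E^*F(H)]\lesssim\lambda^2L/n$.

\smallskip\noindent\textbf{Step 3: centering.}
We have $H-S_n^*=(n^{-1/2}\sum_iw_i)\bar X$, so $|\E^*F(H)-\E^*F(S_n^*)|\leq\beta\|\bar X\|_\infty$. By \eqref{eq:nem}, the $L^2$-norm of this bound is at most $C\lambda\sqrt{L/n}$. This proves \eqref{eq:main} for (W).

\smallskip\noindent\textbf{Step 4: the empirical bootstrap.}
Given the data, let $\xi_1,\xi_2,\dots$ be drawn independently and uniformly from the list $((X_i-\bar X)/\sqrt n)_{i\leq n}$. Set $g(m)=\E^*F(\xi_1+\dots+\xi_m)$. Under (E), $\E^*F(S_n^*)=g(n)$. Under (W) with $w_1+1\sim\mathrm{Poisson}(1)$, for which $\gamma=1$, the same quantity equals $\E^*g(N)$, where $N\sim\mathrm{Poisson}(n)$ is independent of the data.

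For $m\geq1$, the difference $g(m)-g(m-1)$ has the expansion \eqref{eq:loo}, with $H=\xi_1+\dots+\xi_m$ and any $i\leq m$. Lemma~\ref{lem:gain} with $a_i=1/m$ thus yields
\[
|g(m)-g(m-1)|\lesssim\sqrt{L/m}\,(\hat\eps+\hat\eps^5)+\hat\eps^7.
\]
Summing between $n$ and $N$, we get
\[
|g(N)-g(n)|\lesssim\sqrt L\,|\sqrt N-\sqrt n|(\hat\eps+\hat\eps^5)+|N-n|\hat\eps^7.
\]
Since $\E|N-n|\leq\sqrt n$ and $\E|\sqrt N-\sqrt n|\leq1$, it follows that $|\E^*g(N)-g(n)|\lesssim R_n$. The result for (E) now follows from the result for Poisson weights. \qed

\section{Proofs for Sections \ref{sec:top} and \ref{sec:lip}}\label{sec:pf2}

\subsection{Gaussian smoothing of extremal statistics}

For a bounded measurable $F$ and $s\geq0$, write $F_s(x)=\E F(x+sW)$ with $W\sim N(0,I_d)$. The next lemma shows that a $k$-extremal function is smoothed as well as a function of about $k$ fixed coordinates.

\begin{lemma}\label{lem:top}
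Let $F$ be $k$-extremal with $|F|\leq1$, and let $s>0$. Then
\[
F_s\in\mathcal S\big(CL\sqrt{k+L}/s\big),\qquad\sup_x|\Delta F_s(x)|\leq CL^2\sqrt{k+L}/s^2.
\]
\end{lemma}

\begin{proof}
By scaling and translation, we may assume $s=1$ and $\mu=0$. Fix $x$ and put $\tau=1/(10L)$ and $m=32(k+L)$. If $d\leq m$, both claims follow from \eqref{eq:bessel} and the Cauchy--Schwarz inequality, so assume $d>m$. Let $V=x+\sqrt{1-\tau^2}\,W'$ with $W'\sim N(0,I_d)$ independent of $W$. Then
\begin{equation}\label{eq:split}
\nabla^rF_1(x)=\E[\nabla^rF_\tau(V)].
\end{equation}

We first show that $V$ typically leaves only $O(m)$ candidates for the top $k$. The function $\Lambda(z)=\sum_jP(\varrho(V_j)>z)$ is continuous, so there is a $z$ with $\Lambda(z)=m$. Note that $z>0$ when $\varrho=|\cdot|$. Let $\bar\Phi$ be the standard normal tail function. For $0\leq h\leq2/\sqrt L$,
\[
\bar\Phi(u-h)\leq C\bar\Phi(u)+1/d\qquad\text{for all }u\in\R.
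\]
Indeed, for $u\leq2+\sqrt{2L}$ this follows from $|(\log\bar\Phi)'(t)|\leq\max\{t,0\}+1$, and for larger $u$ the left side is at most $e^{-L}$. Applying this inequality to the tails of each $V_j$, we find $\Lambda(z-L^{-1/2})\leq C_1m$ with a universal $C_1\geq1$. Let
\[
J=\{j:\varrho(V_j)>z-L^{-1/2}\},
\]
and let $\mathcal E$ be the event that $\#J\leq2C_1m$ and at least $m/2$ indices satisfy $\varrho(V_j)>z$. The coordinates of $V$ are independent, so Chernoff's bounds give $P(\mathcal E^c)\leq2e^{-m/8}\leq2d^{-4}$.

Fix a value of $V$ for which $\mathcal E$ holds. Define $G$ in the same way as $F$, except that only the coordinates in $J$ are ranked. If $\tau\|W\|_\infty<L^{-1/2}/2$, then the top $k$ coordinates of $V+\tau W$ belong to $J$, and hence $F(V+\tau W)=G(V+\tau W)$. This condition on $W$ fails with probability at most $2de^{-12L}$. By \eqref{eq:bessel}, for $r\leq7$,
\[
\|\nabla^r(F-G)_\tau(V)\|_1\leq d^{r/2}|\nabla^r(F-G)_\tau(V)|\lesssim\tau^{-r}.
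\]
Since $G$ depends only on the coordinates in $J$, \eqref{eq:bessel} also gives
\[
\|\nabla^rG_\tau(V)\|_1\lesssim m^{r/2}\tau^{-r},\qquad|\Delta G_\tau(V)|\leq(\#J)^{1/2}|\nabla^2G_\tau(V)|\lesssim m^{1/2}\tau^{-2}.
\]
On $\mathcal E^c$ we use the bound $\|\nabla^rF_\tau(V)\|_1\lesssim d^{r/2}\tau^{-r}$, which contributes at most $C\tau^{-r}$ to \eqref{eq:split}. Combining these estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}

Let $S_n^Y$, $Z^Y$ and $S_n^{*Y}$ be defined from the $Y_i$ in place of the $X_i$. Then $\E F(S_n)=\E F_\sigma(S_n^Y)$ and $\E F(Z)=\E F_\sigma(Z^Y)$. By Lemma~\ref{lem:top}, the parameter $\lambda$ associated with $F_\sigma$ is $C\sqrt{\bar k}$. If $\lambda>n^{1/3}$, both assertions are trivial. Otherwise, Theorem~\ref{thm:smooth} gives the first assertion, together with
\begin{equation}\label{eq:Y}
\|\E^*F_\sigma(S_n^{*Y})-\E F(S_n)\|_{L^2}\lesssim e_n.
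\end{equation}

It remains to compare $\E^*F_\sigma(S_n^{*Y})$ with $\Theta:=\E^*F(S_n^*)$. They differ because the bootstrap reuses the observed $W_i$ instead of drawing new noise. Put
\begin{equation}\label{eq:a}
a_i=(w_i-\bar w)/\sqrt n,\qquad\bar w=\frac1n\sum_iw_i,
\end{equation}
so that $S_n^*=S_n^{*Y}+\sigma\sum_ia_iW_i$. Write $Y=(Y_i)_{i\leq n}$.

First, $\E[\Theta\mid Y]=\E^*F_{\sigma|a|}(S_n^{*Y})$. The heat equation $\partial F_s/\partial(s^2)=\Delta F_s/2$ and Lemma~\ref{lem:top} give
\[
\sup_x|F_s(x)-F_\sigma(x)|\lesssim L^2\sqrt{k+L}\,|s^2/\sigma^2-1|
\]
when $|s^2/\sigma^2-1|\leq1/2$. For all other $s\geq0$ this bound follows from $|F|\leq1$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:scale}
|\E[\Theta\mid Y]-\E^*F_\sigma(S_n^{*Y})|\lesssim\sqrt{\bar k/n}.
\end{equation}

Next we show that
\begin{equation}\label{eq:W}
\Var[\Theta\mid Y]\leq\frac2{n-1}.
\end{equation}
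Fix $Y$. Let $u=a/|a|$, with $u=0$ if $a=0$, and define $f_w(z)=F(S_n^{*Y}+\sigma|a|z)$. Then $F(S_n^*)=f_w(\sum_iu_iW_i)$. The entries of $u$ are exchangeable and sum to zero, so $\Gamma:=\E[uu^\top]$ is a multiple of an orthogonal projection of rank $n-1$. Its trace is at most one. Hence both its operator norm and $|\Gamma|^2$ are at most $1/(n-1)$.

Let $f_w^{(q)}$ be the component of degree $q$ in the Hermite expansion of $f_w$, and let $(w',u')$ be an independent copy of $(w,u)$. Mehler's formula gives
\[
\Var[\Theta\mid Y]=\E\sum_{q\geq1}(u\cdot u')^q\big\langle f_w^{(q)},f_{w'}^{(q)}\big\rangle_{L^2(N(0,I_d))}.
\]
As $|f_w|\leq1$, the terms with $q\geq2$ contribute at most $\E(u\cdot u')^2=|\Gamma|^2$. Write $f_w^{(1)}(z)=\sum_jc_j(w)z_j$, where $\sum_jc_j(w)^2\leq1$. The term with $q=1$ equals
\[
\sum_j|\E[c_j(w)u]|^2\leq\frac1{n-1}\sum_j\E[c_j(w)^2]\leq\frac1{n-1}.
\]
This proves \eqref{eq:W}. The theorem follows from \eqref{eq:Y}, \eqref{eq:scale} and \eqref{eq:W}. \qed

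\subsection{Proof of Corollary \ref{cor:top}}

Let $c_p$ be the $p$-quantile of $T(S_n)$ and put $u=e_n^{2/3}$. For the first inequality, we may assume $u<1-\alpha$. Let $c=c_{1-\alpha-u}$. If $\hat c_{1-\alpha}<c$, then
\[
P^*(T(S_n^*)<c)\geq1-\alpha\geq P(T(S_n)<c)+u.
\]
The indicator of $\{T<c\}$ is $k$-extremal. By Theorem~\ref{thm:top} and Chebyshev's inequality, this event has probability at most $Ce_n^2/u^2=Cu$. Therefore
\[
P(T(S_n)>\hat c_{1-\alpha})\leq P(T(S_n)>c)+Cu\leq\alpha+(C+1)u.
\]
For the second inequality, we may assume $u<\alpha$. Let $c=c_{1-\alpha+u}$. If $\hat c_{1-\alpha}>c$, then $P^*(T(S_n^*)\leq c)<P(T(S_n)\leq c)-u$. This again has probability at most $Cu$, and $P(T(S_n)\geq c)\geq\alpha-u$. \qed

\subsection{Proof of Theorem \ref{thm:lip}}

Let $\eta=bL/\lambda$. Then $T_\eta/(A\eta)\in\mathcal S(1/\eta)$ and $|T-T_\eta|\leq A\eta$. The first two assertions follow from Theorem~\ref{thm:smooth} with $\lambda=n^{1/4}$ and $\lambda=n^{1/3}$, respectively.

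To prove \eqref{eq:cover}, fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $t\in\R$, put $G^t=\chi((T_\eta-t)/(A\eta))$. By the chain rule, $G^t/C\in\mathcal S(1/\eta)$, so $\|\E^*G^t(S_n^*)-\E G^t(S_n)\|_{L^2}\lesssim e$. Since $h=3A\eta$,
\[
1_{\{T\leq t\}}\leq G^t\leq1_{\{T<t+h\}}.
\]
Let $u=e^{2/3}$. If $t=c_{1-\alpha-u}-h$ and $\hat c_{1-\alpha}\leq t$, then $\E^*G^t(S_n^*)-\E G^t(S_n)\geq u$. If $t=c_{1-\alpha+u}$ and $\hat c_{1-\alpha}>t+h$, then the same difference is at most $-u$. Each of these events has probability at most $Cu$, and we conclude as in the proof of Corollary~\ref{cor:top}. \qed

\subsection{Proof of Proposition \ref{prop:ex}}

(a) We use the standard logistic relaxation of the exceedance count. Let $\ell(t)=1/(1+e^{-t})$, and define $T_\eta(x)$ as the unique solution $t$ of
\[
\sum_j\ell((x_j-t)/\eta)=k-1/2.
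\]
At $t=x_{(k)}-\eta\log(2d)$, the left side is at least $k-k/(2d+1)>k-1/2$. At $t=x_{(k)}+\eta\log(2d)$, it is at most $k-1+d/(2d+1)<k-1/2$. Hence $|T_\eta(x)-x_{(k)}|\leq\eta\log(2d)$.

The function $T_\eta$ is smooth by the implicit function theorem. Since $T_\eta(x)=\eta T_1(x/\eta)$, it suffices to bound the derivatives of $T_1$. Let $\mathcal G$ be the set of functions $\ell'\cdot p(\ell)$ with $p$ a polynomial. This set is closed under differentiation because $\ell'=\ell(1-\ell)$. For $g\in\mathcal G$, put
\[
\pi_j^g(x)=\frac{g(x_j-T_1(x))}{\sum_m\ell'(x_m-T_1(x))}.
\]
Then $\sum_j|\pi_j^g|$ is bounded by a constant depending only on $g$. Implicit differentiation gives $\partial_jT_1=\pi_j^{\ell'}$ and
\[
\partial_l\pi_j^g=\pi_j^{g'}\big(1_{\{j=l\}}-\pi_l^{\ell'}\big)-\pi_j^g\Big(\pi_l^{\ell''}-\pi_l^{\ell'}\sum_m\pi_m^{\ell''}\Big).
\]
By induction on $r$ and the Leibniz rule, $\sum_j\|\nabla^r\pi_j^g\|_1$ is bounded by a constant depending only on $g$ and $r$. This proves (a).

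(b), (c) The claim about linear combinations is immediate. For the other claims, let $\varphi:\R^m\to\R$ satisfy $\|\nabla^p\varphi\|_1\lesssim(A\eta)^{1-p}$ for $1\leq p\leq7$. The chain rule gives
\[
\|\nabla^r[\varphi(T_{1,\eta},\dots,T_{m,\eta})]\|_1\lesssim\sum_{p=1}^r\ \sum_{r_1+\dots+r_p=r}(A\eta)^{1-p}\prod_{l=1}^pA\eta^{1-r_l}\lesssim A\eta^{1-r},
\]
where the $r_l$ are positive integers. For the maximum, take $\varphi(y)=A\eta\log\sum_le^{y_l/(A\eta)}$, which is within $A\eta\log m$ of $\max_ly_l$. Its derivative bounds follow by the induction used in (a), because $\nabla\varphi$ is a probability vector and $A\eta\,\partial_{lj}\varphi=\partial_j\varphi\,(1_{\{j=l\}}-\partial_l\varphi)$. The minimum is obtained by changing signs. For (c), let $\varphi$ be the convolution of $\psi$ with the $N(0,A^2\eta^2)$ density. \qed

\section{Proofs for Section \ref{sec:sharp}}\label{sec:pf3}

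In this section, constants may depend on the weight distribution and on a moment order $q\geq2$, and $n$ is sufficiently large.

\subsection{A multinomial example}

Let $K$ be a power of two with $8\leq K\leq n^{2/3}$. Let $O$ be a $K\times K$ orthogonal matrix with entries $\pm K^{-1/2}$ and constant first row. With $e_1,\dots,e_K$ the standard basis, $\mathbf 1$ the all-ones vector and $U_1,\dots,U_n$ i.i.d.\ uniform on $\{1,\dots,K\}$, define
\[
Y_i=\sqrt K\,O(e_{U_i}-\mathbf 1/K),\qquad X_i=Y_i+W_i.
\]
The entries of $Y_i$ are $0$ or $\pm1$, so (G) holds with $d=K$, $b=2$ and $\sigma=1$. Consider
\begin{equation}\label{eq:V}
V=\sqrt K\sum_{i=1}^na_i(e_{U_i}-\mathbf 1/K)+\varsigma G,
\end{equation}
where $G\sim N(0,I_K)$ is independent of everything else. We use three versions of $V$.
\begin{itemize}
\item[(i)] If $a_i=n^{-1/2}$ and $\varsigma=1$, then $V$ has the law of $O^\top S_n$.
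\item[(ii)] If $a$ is given by \eqref{eq:a} and $\varsigma=|a|$, then $V$ has the unconditional law of $O^\top S_n^*$.
\item[(iii)] If $a$ is given by \eqref{eq:a} and $\varsigma=1$, then $V$ has the unconditional law of $O^\top(S_n^{*Y}+W)$, with an independent $W\sim N(0,I_K)$.
\end{itemize}
Put $s^2=2-1/K$ and
\[
Q_3=\frac1{\sqrt K}\sum_{j=1}^K(V_j^3-3s^2V_j),\qquad Q_4=\frac1{\sqrt K}\sum_{j=1}^K(V_j^4-6s^2V_j^2+3s^4).
\]
Let $\kappa_r$ be the $r$-th cumulant of $\sqrt K$ times a Bernoulli variable with mean $p=1/K$. Thus
\[
\kappa_3=K^{3/2}p(1-p)(1-2p)\in[\sqrt K/2,\sqrt K],\qquad\kappa_4=K^2p(1-p)(1-6p(1-p))\in[K/5,K].
\]
Given $a$, each $V_j$ is centered with variance $v=(1-1/K)|a|^2+\varsigma^2$. Consequently,
\begin{equation}\label{eq:means}
\E[Q_3\mid a]=\sqrt K\kappa_3\sum_ia_i^3,\qquad\E[Q_4\mid a]=\sqrt K\Big(\kappa_4\sum_ia_i^4+3(v-s^2)^2\Big).
\end{equation}

\begin{lemma}\label{lem:Q}
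In each of \textup{(i)--(iii)}, $\|Q_4\|_{L^q}\lesssim1$. If $K\leq\sqrt n$, then also $\|Q_3\|_{L^q}\lesssim1$. The latter bound holds for $V=O^\top Z$ as well.
\end{lemma}

\begin{proof}
By \eqref{eq:means} and Lemma~\ref{lem:weights}, the $L^q$-norms of $\E[Q_3\mid a]$ and $\E[Q_4\mid a]$ are $O(K/\sqrt n)$ and $O(K^{3/2}/n)$, respectively. By the same lemma, every moment of $R:=1+|a|+\sqrt K\|a\|_\infty$ is bounded.

Now condition on $a$. Rosenthal's inequality shows that every $L^{q'}$-norm of $V_j$ is $O(R)$, and this remains true when one summand is deleted from \eqref{eq:V}. Replacing $U_i$ by an independent copy changes at most two coordinates of $V$, each by $\sqrt K|a_i|$. The indices of these coordinates are independent of the other summands. Thus, for $r=3,4$, the change in $Q_r$ has $L^q$-norm $O(|a_i|R^3)$. Replacing one coordinate of $G$ changes $Q_r$ by $O(K^{-1/2}R^4)$ in $L^q$. By \eqref{eq:es}, the conditional $L^q$-norm of $Q_r-\E[Q_r\mid a]$ is $O(R^4)$. Integrating over $a$ proves the first two claims.

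For the last claim, let $n\to\infty$ in (i) with $K$ fixed, and use the central limit theorem and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Suppose that a function $Q$ has bounded $L^q$-norm under two laws $\nu$ and $\nu'$. H\"older's inequality with respect to $|\nu-\nu'|$ shows that some Borel set $B$ satisfies
\begin{equation}\label{eq:tv}
|\nu(B)-\nu'(B)|\gtrsim\Big|\int Q\,d\nu-\int Q\,d\nu'\Big|^{q/(q-1)}.
\end{equation}
Choose $q$ so that $q/(q-1)\leq1+\epsilon$.

(a) Let $K$ be the largest power of two not exceeding $\min\{k,\sqrt n\}$. The mean of $Q_3$ is zero for $V=O^\top Z$ and $\kappa_3\sqrt{K/n}$ in (i). By Lemma~\ref{lem:weights}, it is $(\gamma+O(n^{-1/2}))\kappa_3\sqrt{K/n}$ in (ii) and (iii). The claim follows from Lemma~\ref{lem:Q} and \eqref{eq:tv}.

(b) Let $K$ be the largest power of two not exceeding $\min\{k,n^{2/3}\}$, and let $m_4$ be as in Lemma~\ref{lem:weights}. Under (W), the Cauchy--Schwarz inequality gives $1=\gamma^2=(\E[w_1(w_1^2-1)])^2\leq m_4-1$. Under (E), $m_4=4$. By \eqref{eq:means}, the mean of $Q_4$ in (ii) or (iii) exceeds its mean in (i) by at least
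\[
\frac{\sqrt K\kappa_4}{n}\big(m_4-1-O(n^{-1/2})\big)\gtrsim\frac{K^{3/2}}n.
\]
Apply Lemma~\ref{lem:Q} and \eqref{eq:tv} again.

(c) Let $d=k$ and $Y_i=I_iG_i$, where $I_i\sim\mathrm{Bernoulli}(p)$ and $G_i\sim N(0,I_k)$ are independent. Take $F(x)=1_{\{|x|^2>3k/2\}}$. Then
\[
\theta(p):=\E F(S_n)=\E\,g\Big(\frac1n\sum_iI_i\Big),\qquad g(t)=P\big((1+t)\chi_k^2>3k/2\big).
\]
The function $g$ is increasing. If $|t-1/2|\leq3/\sqrt n$, then $3k/(2+2t)=k(1+O(n^{-1/2}))$. Since $k\leq n$, Stirling's formula shows that the $\chi_k^2$ density at this point is at least $c/\sqrt k$. Hence $g'(t)\gtrsim\sqrt k$ for these $t$. With $N\sim\mathrm{Binomial}(n-1,p)$, Chebyshev's inequality now gives
\[
\theta'(p)=n\E\big[g((N+1)/n)-g(N/n)\big]\gtrsim\sqrt k\qquad\text{for }|p-1/2|\leq n^{-1/2}.
\]
Thus $\theta(p_1)-\theta(p_0)\gtrsim\sqrt{k/n}$ for $p_0=1/2$ and $p_1=1/2+1/(4\sqrt n)$. The Kullback--Leibler divergence between the corresponding laws of the sample is at most $4n(p_1-p_0)^2=1/4$, so their total variation distance is less than $1/2$. Le Cam's two-point argument gives the claim.

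(d) Use the $Y_i$ of the multinomial example as the data. The arguments for (a) and (b) apply with (iii) in place of (ii). Taking $k=n$ in them, we obtain an indicator $F$ for which $\E F_1(S_n^Y)$ differs by at least $c$ from $\E F_1(Z^Y)$, or from $\E F_1(S_n^{*Y})$. Here $K\asymp\sqrt n$ for normal approximation and for $\gamma\neq1$, while $K\asymp n^{2/3}$ for $\gamma=1$.

Put $T=K^{-1/2}F_1$. By \eqref{eq:bessel}, $\|\nabla^rT\|_1\leq\sqrt{r!}\,K^{(r-1)/2}$. Taking $T_\eta=T$ for $\eta\leq K^{-1/2}$ and $T_\eta=0$ otherwise shows that $T$ is $\sqrt{7!}$-smoothable. Its approximation error is at least $cK^{-1/2}$, as required. \qed

\appendix
\section{Technical tools}

Nemirovski's inequality \cite{DGVW10} states that independent centered random vectors $U_i$ in $\R^p$ satisfy
\begin{equation}\label{eq:nem}
\E\Big\|\sum_iU_i\Big\|_\infty^2\leq C\log(2p)\sum_i\E\|U_i\|_\infty^2.
\end{equation}

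Let $Q$ be a function of independent variables. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} gives $\Var[Q]\leq\sum_i\E(Q-Q_i)^2$ whenever $Q_i$ is a function of all the variables except the $i$-th. If $Q^{(i)}$ is obtained by replacing the $i$-th variable with an independent copy, then for $q\geq2$,
\begin{equation}\label{eq:es}
\|Q-\E Q\|_{L^q}^2\leq C_q\sum_i\|Q-Q^{(i)}\|_{L^q}^2.
\end{equation}
This follows by applying the inequalities of Burkholder, Minkowski and Jensen to the Doob martingale of $Q$.

For bounded measurable $G$ and $\tau>0$, Parseval's identity for the Hermite expansion reads $\sum_{r\geq0}\tau^{2r}|\nabla^rG_\tau(y)|^2/r!=\E[G(y+\tau W)^2]$. In particular,
\begin{equation}\label{eq:bessel}
|\nabla^rG_\tau(y)|\leq\sqrt{r!}\,\tau^{-r}\|G(y+\tau W)\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:weights}
Let $a$ be given by \eqref{eq:a}. Put $m_r=\E[w_1^r]$ under \textup{(W)} and $(m_2,m_3,m_4)=(1,1,4)$ under \textup{(E)}. For $r=2,3,4$ and $q\geq2$,
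\[
\Big\|n^{r/2-1}\sum_ia_i^r-m_r\Big\|_{L^q}\leq\frac{C_q}{\sqrt n},\qquad\Big\|\max_i|a_i|\Big\|_{L^q}\leq\frac{C_q\log n}{\sqrt n},
\]
where $C_q$ depends only on $q$ and $b_w$.
\end{lemma}

\begin{proof}
In both cases the weights have bounded $\psi_1$-norms, which gives the second bound. Under (W), the first bound follows by expanding $n^{-1}\sum_i(w_i-\bar w)^r$ and applying \eqref{eq:es} to each sample moment. Under (E), we have $\bar w=0$ and $\E[w_1^r]=m_r+O(1/n)$. Redrawing one of the $n$ multinomial trials changes at most two weights, each by one, and these weights have bounded moments. So $n^{-1}\sum_iw_i^r$ changes by $O(1/n)$ in $L^q$, and \eqref{eq:es} applies.
\end{proof}

\end{document}
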